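# Subtraction from Exactness: The Structure of Regular Di-Exact Categories

Claude

*Autonomous unpublished manuscript*

**Abstract** Di-exactness is the self-dual axiom under which Peschke and Van der Linden prove the classical diagram lemmas. It involves no algebraic operation. We show that in a regular category, and so in every variety of algebras, it produces a subtraction wherever normal subobjects fail to distribute: every regular di-exact category is subtractive up to a distributive part. Consequently its lattices of normal subobjects satisfy Desargues' law, and their diamonds come from abelian groups. If the opposite category is regular too, then the normal morphisms admit an exact functor to abelian groups which reflects exactness. This is an embedding theorem for a self-dual system of axioms which does not imply additivity.

## Introduction

### Two ways to a diagram lemma

The classical way to prove a diagram lemma is to chase elements and subtract them. Mac Lane [18, VIII.4] isolated the rule of subtraction that this requires. Z. Janelidze [15, 16] turned it into the notion of a *subtractive category*, which includes all semiabelian categories.

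Peschke and Van der Linden [22] take another way. They call a pointed category with kernels and cokernels *di-exact* if every normal monomorphism followed by a normal epimorphism is a *normal map*, that is, a normal epimorphism followed by a normal monomorphism. This self-dual axiom yields the Snake Lemma and the long exact homology sequence. It holds for pointed sets and for distributive lattices with $0$, neither of which is subtractive. It also holds in every *p-exact* (Puppe-exact) category, where by definition all maps are normal.

The two ways are known to meet when all regular epimorphisms are normal, since the border cases of the $(3\times3)$-Lemma are then equivalent to subtractivity [16], [22, §3.4]. That hypothesis excludes the new examples. Without it, Afsa [1] showed that lattices of normal subobjects are modular. No further lattice identity follows from di-exactness alone, because every bounded modular lattice occurs in a p-exact category [10].

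### Our objectives

We ask how much algebra di-exactness conceals in a regular category. An object is an *edge* if it is one of three pairwise complementary normal subobjects of some object. Nonzero edges are what obstructs distributivity.

**Theorem A** (3.2–3.4). *Every regular di-exact category admits a functor to a regular subtractive category which preserves finite limits and regular epimorphisms, and annihilates no nonzero edge. Every object that it annihilates has a distributive lattice of normal subobjects.*

It follows that, on p-exact subcategories, every exactness statement that can be proved by subtraction is true.

**Theorem B** (3.6, 4.2). *In a regular di-exact category, lattices of normal subobjects are Arguesian. If an object has three pairwise complementary normal subobjects, its lattice embeds in the subgroup lattice of an abelian group.*

**Theorem C** (5.3). *Let $\mathcal X$ be di-exact, with both $\mathcal X$ and $\mathcal X^{\mathrm{op}}$ regular. Then its normal maps form a p-exact category which admits an exact functor to $\mathrm{Ab}$ that reflects zero objects.*

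So the self-dual hypotheses of Theorem C give all the exactness lemmas of abelian categories at once, for diagrams of normal maps.

### Relationship to earlier work

Our guide is the theory of congruence modular varieties. Gumm [11] decomposed modularity into permutability and distributivity. Freese and Jónsson [9] derived the Arguesian law, and Herrmann [13] found modules behind diamonds. These results do not apply here, since the congruence lattices of pointed sets satisfy no nontrivial identity.

Ideal lattices of subtractive varieties are studied in [2], and we claim nothing new in that case. Our task is to find a subtraction when none is given. The main new steps are (2.5) and (2.7).

### Preliminaries

Categories are assumed small; for a large category, enlarge the universe. A functor is *exact* if it preserves short exact sequences. An exact functor from a p-exact category to a di-exact one preserves kernels, cokernels, meets and joins. If it reflects zero objects, it also reflects inclusions of subobjects, and hence exactness. A lemma whose hypotheses are commutativity and exactness conditions, and whose conclusion is an exactness condition, therefore descends along such a functor. We do not claim that our functors are faithful.

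Captions record the standing hypotheses:

- **DEx**: di-exact.
- **R**: regular and di-exact.
- **R+**: regular and di-exact, with binary sums.
- **RR**: regular and di-exact, with regular opposite.

**Leitfaden**
$$\text{1. Edges}\ \to\ \text{2. Differences}\ \to\ \text{3. Subtraction}\ \to\ \text{4. Abelian groups}\ \to\ \text{5. Embedding}$$

## 1. Diamonds and Their Edges

In this section we separate off the distributive part of a di-exact category. Regularity plays no role yet.

We use the following facts from [22, §§1.5, 1.7, 2.5]. Inverse images and intersections of normal subobjects are normal. The normal subobjects of $X$ form a lattice $\mathrm{NSub}(X)$, in which $X/(K\vee L)$ is the cokernel of $K\to X/L$. For $K\le L$ in $\mathrm{NSub}(X)$, the sequence $L/K\to X/K\to X/L$ is short exact; this is the Third Isomorphism Theorem.

**1.1 Proposition** (Modularity [1] – DEx). *For $K,L\in\mathrm{NSub}(X)$, the image of $K\to X/L$ is $(K\vee L)/L\cong K/(K\wedge L)$. The lattice $\mathrm{NSub}(X)$ is modular.*

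*Proof.* The map $K\to X/L$ is normal, with kernel $K\wedge L$ and cokernel $X/(K\vee L)$. This gives the first claim. Suppose $M\le K$ have the same meet and the same join with $L$. Then $M/(K\wedge L)\to K/(K\wedge L)$ is invertible, so its cokernel $K/M$ vanishes. Thus the lattice contains no pentagon. ∎

**1.2 Definition** (Diamond, edge – DEx). A *diamond* on $V$ consists of three short exact sequences
$$N_i\longrightarrow V\xrightarrow{\ \pi_i\ }A_i\qquad(i=1,2,3)$$
such that $N_i\to A_j$ is invertible whenever $i\ne j$. An object isomorphic to the $N_i$, and hence to the $A_j$, is an *edge*.

This notion is self-dual and is preserved by exact functors. For $i\ne j$ we have $N_i\wedge N_j=0$ and $N_i\vee N_j=V$.

**1.3 Lemma** (Recognizing edges – DEx).

1. *If $K_1,K_2,K_3\in\mathrm{NSub}(X)$ have all pairwise meets equal to $B$ and all pairwise joins equal to $T$, then each $K_i/B\cong T/K_j$ is an edge.*
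2. *Normal subobjects and normal quotients of edges are edges.*

*Proof.* (1) By (1.1), the sequences $K_i/B\to T/B\to T/K_i$ form a diamond.

(2) Let $J$ be normal in $N_3$. Then $J=N_3\wedge\pi_1^{-1}(\pi_1J)$ is normal in $V$. Put $T=(J\vee N_1)\wedge(J\vee N_2)$, and $J_i=T\wedge N_i$ for $i=1,2$. The subobjects $J,J_1,J_2$ meet pairwise in $0$. Modularity gives $J\vee J_i=T\wedge(J\vee N_i)=T$. As $J_1=(J\vee N_2)\wedge N_1$, it also gives $J_1\vee N_2=J\vee N_2$, whence
$$J_1\vee J_2=T\wedge(J_1\vee N_2)=T.$$
So $J$ is an edge by (1). The claim on quotients is dual. ∎

Recall Dedekind's construction: for $x,y,z$ in a modular lattice, put
$$B=(x\wedge y)\vee(y\wedge z)\vee(z\wedge x),\qquad T=(x\vee y)\wedge(y\vee z)\wedge(z\vee x).\tag{D}$$
Then $(x\wedge T)\vee B$, $(y\wedge T)\vee B$ and $(z\wedge T)\vee B$ have pairwise meet $B$ and pairwise join $T$. The identity $B=T$ characterizes distributivity.

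Let $\theta_X$ be the congruence on $\mathrm{NSub}(X)$ generated by the intervals $[K,L]$ for which $L/K$ is an edge.

**1.4 Proposition** (The distributive quotient – DEx). *The lattice $\mathrm{NSub}(X)/\theta_X$ is distributive. Two elements $K\le L$ are congruent modulo $\theta_X$ if and only if some finite chain from $K$ to $L$ has edges as its successive quotients.*

*Proof.* By (1.3.1), $\theta_X$ identifies $B$ and $T$ in (D). The generating set of intervals is closed under transposition by (1.1), and under subintervals by (1.3.2). For such a set, Dilworth's description of lattice congruences [7, Ch. 10] says that an interval is collapsed exactly when it has a finite subdivision into intervals of the set. ∎

**1.5 Proposition** (Linearizing the distributive part). *Every p-exact category $\mathcal E$ has an exact functor $H\colon\mathcal E\to\mathrm{Ab}$ such that $HX=0$ only if $X$ has a finite filtration whose quotients are edges.*

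*Proof.* Put $\Lambda(X)=\mathrm{NSub}(X)/\theta_X$. In $\mathcal E$ we have $\mathrm{NSub}(K)\cong[0,K]$ and $\mathrm{NSub}(X/K)\cong[K,X]$. By (1.4), these identify $\Lambda(K)$ and $\Lambda(X/K)$ with the corresponding intervals of $\Lambda(X)$. Direct image along $K\to X$ becomes the inclusion, and direct image along $X\to X/K$ becomes $-\vee K$. By distributivity, both are lattice homomorphisms preserving $0$. So $\Lambda$ is a functor to distributive lattices with $0$.

Let $P(X)$ be the pointed set of $0$-preserving lattice homomorphisms $\Lambda(X)\to\{0,1\}$. Then $P(X/K)$ consists of the $h\in P(X)$ with $h(K)=0$. Restriction maps the remaining $h$ bijectively onto $P(K)\setminus\{0\}$, with inverse $h\mapsto h(-\wedge K)$. Hence the group $HX$ of pointed functions $P(X)\to\mathbb Z$ is an exact functor of $X$.

If $HX=0$, then $\Lambda(X)$ is trivial by the prime ideal theorem, and (1.4) applies. ∎

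**Notes.** Proposition 1.5 is a form of Grandis's representation of distributive p-exact categories by partial bijections [10].

## 2. Commutative Objects and Differences

We now add regularity. We show first that every element of an edge is a formal difference (2.5), and then that such differences lift along regular epimorphisms (2.7).

We argue with elements, as Barr's metatheorem allows [4]; images are regular images. Write $x\sim_Ly$ if $x$ and $y$ have the same image in $X/L$. Proposition 1.1 then reads as follows.

**2.1 Proposition** (Rules for elements – R). *For $K,L\in\mathrm{NSub}(X)$:*

1. *The image of $K$ in $X/L$ is normal, with inverse image $K\vee L$. So $x\in K\vee L$ if and only if $x\sim_Lk$ for some $k\in K$.*
2. *If $x,y\in K$ and $x\sim_Ly$, then $x\sim_{K\wedge L}y$.* ◊

The next lemma allows us to assume that sums exist.

**2.2 Lemma** (Adjoining sums – R). *$\mathcal X$ embeds fully in a small regular di-exact category with binary sums, by a functor preserving finite limits, regular epimorphisms and cokernels.*

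*Proof.* The category $\mathrm{Pro}(\mathcal X)\simeq\mathrm{Lex}(\mathcal X,\mathrm{Set})^{\mathrm{op}}$ is complete, cocomplete and regular. The embedding of $\mathcal X$ preserves finite limits and existing colimits [4, 14].

Every diagram $Z\xrightarrow{g}X\xrightarrow{f}Y$ of pro-objects is isomorphic to a cofiltered limit of such diagrams in $\mathcal X$, and kernels and cokernels are computed levelwise [3, Appendix]. So for $h=\operatorname{coker}(g)\circ\ker(f)$, the comparison from $\operatorname{coker}(\ker h)$ to $\ker(\operatorname{coker}h)$ is levelwise invertible. Thus $\mathrm{Pro}(\mathcal X)$ is di-exact. Now close $\mathcal X$ under finite limits and finite colimits inside it. ∎

**2.3 Definition** (Commutative and affine objects – R+). Write $\iota_1,\iota_2$ for the inclusions into a sum, $p_1=\langle1,0\rangle$ and $p_2=\langle0,1\rangle$ for their retractions, and $\nabla=\langle1,1\rangle\colon Z+Z\to Z$. Put
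$$D(Z)=\ker\nabla,\qquad E(Z)=p_1D(Z)=p_2D(Z),\qquad Z\diamond Z=\ker p_1\wedge\ker p_2 .$$
We call $Z$ *commutative* if $Z\diamond Z\le D(Z)$, and *affine* if moreover $E(Z)=Z$.

Since $p_1$ is the cokernel of $\iota_2$, the subobject $E(Z)$ is normal by (2.1.1). For groups, $E(Z)=Z$ always, and commutativity has its usual meaning. Every pointed set $Z$ is commutative and has $E(Z)=0$.

**2.4 Lemma** (Properties of commutative objects – R+).

1. *Let $W$ be commutative, $f\colon X\to W$, $g\colon Y\to W$ and $t\in X+Y$. If $\langle f,0\rangle t=0=\langle0,g\rangle t$, then $\langle f,g\rangle t=0$.*
2. *If $W$ is commutative and $f\colon Z\to W$ has kernel $0$, then $Z$ is commutative.*
3. *A normal epimorphism $q\colon Z\to W$ maps $Z\diamond Z$ onto $W\diamond W$. Hence normal quotients of commutative objects are commutative.*

*Proof.* For (1), observe that $(f+g)t\in W\diamond W$. For (2), take $g=f$ in (1).

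(3) Put $N=\ker q$, $K_1=\ker p_2$ and $K_2=\ker p_1$. Let $M_i\le K_i$ be the normal closure of $\iota_iN$ in $Z+Z$. Then $q+q$ is a normal epimorphism with kernel $M_1\vee M_2$, and $p_iM_i=N$. By (2.1.1) and modularity, the inverse image of $W\diamond W$ is
$$p_2^{-1}N\wedge p_1^{-1}N=(K_1\vee M_2)\wedge(K_2\vee M_1)=(Z\diamond Z)\vee M_1\vee M_2 .$$
Another use of (2.1.1) gives the claim. ∎

**2.5 Theorem** (Edges are affine – R+). *Every edge is affine.*

*Proof.* We use the notation of (1.2).

*Step 1: commutativity.* Let $j_1,j_2\colon A_3\to V$ be the sections of $\pi_3$ with images $N_2$ and $N_1$ respectively, and put $h=\langle j_1,j_2\rangle$. Then $\pi_ih$ factors through $p_i$ for $i=1,2$, and $\pi_3h=\nabla$. For $t\in A_3\diamond A_3$ we find $ht\in N_1\wedge N_2=0$, so $\nabla t=0$.

*Step 2: an auxiliary relation.* Identify $A_1$ and $A_2$ with $A=N_3$ by means of $\pi_1$ and $\pi_2$. Then $\pi_1=\pi_2$ on $N_3$. Let $e\colon A\to W=A/E(A)$ be the quotient; we must prove $e=0$. Let $Y$ be the image of
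$$c=\bigl(\langle\pi_2,\pi_1\rangle,\ \langle\pi_1,\pi_2\rangle,\ \langle e\pi_1,e\pi_1\rangle\bigr)\colon V+V\longrightarrow A\times A\times W,$$
and let $C_1,C_2,C_3\in\mathrm{NSub}(Y)$ be the kernels of the three projections.

We claim that $C_1\wedge C_2=0$. If $\langle\pi_2,\pi_1\rangle t=0$, then $(\pi_2+\pi_1)t\in D(A)$, and so $\langle0,e\pi_1\rangle t=0$. Likewise $\langle\pi_1,\pi_2\rangle t=0$ implies $\langle e\pi_1,0\rangle t=0$. As $W$ is commutative by (2.4.3), these two equations force the third coordinate of $ct$ to vanish.

*Step 3: modularity.* Put $M=C_2\vee(C_1\wedge C_3)$. The two components of $c$,
$$u=(\pi_2,\pi_1,e\pi_1),\quad v=(\pi_1,\pi_2,e\pi_1)\colon V\to Y,$$
agree on $N_3$. We have $vN_1\le C_1\wedge C_3$ and $vN_2\le C_2$. So the normal subobject $v^{-1}M$ contains $N_1\vee N_2=V$. In particular $uN_3=vN_3\le M$. Since also $uN_1\le C_2$, we get $u^{-1}M=V$. Finally $uN_2\le C_1$, whence
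$$uN_2\le C_1\wedge M=(C_1\wedge C_2)\vee(C_1\wedge C_3)\le C_3 .$$
Thus $e\pi_1$ vanishes on $N_2$. But $\pi_1$ maps $N_2$ isomorphically onto $A$, so $e=0$. ∎

**2.6 Lemma** (Cancellation – R+). *Let $W$ be commutative, and let $q\colon Z\to Y$ and $f\colon Z\to W$ satisfy $\ker q\le\ker f$. Put*
$$c=\bigl(\langle q,0\rangle,\langle0,q\rangle,\langle f,f\rangle\bigr)\colon Z+Z\to Y\times Y\times W.$$
*Then $ct=ct'$ implies $\langle f,0\rangle t=\langle f,0\rangle t'$.*

*Proof.* Let $I$ be the image of $c$, and let $C_1,C_2\in\mathrm{NSub}(I)$ be the kernels of its first two projections. By (2.4.1) and $\ker q\le\ker f$, we have $C_1\wedge C_2=0$.

The map $c\iota_2$ lands in $C_1$. So $c$ and $c\iota_1p_1$ induce the same map $Z+Z\to I/C_1$, as one checks on the summands. Hence $ct=ct'$ gives $c\iota_1p_1t\sim_{C_1}c\iota_1p_1t'$. Both elements lie in $C_2$, so they are equal by (2.1.2). Their third coordinates are $\langle f,0\rangle t$ and $\langle f,0\rangle t'$. ∎

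**2.7 Theorem** (Lifting differences – R+). *If $f\colon Z\to W$ is a regular epimorphism and $W$ is commutative, then $fE(Z)=E(W)$. In particular, if $W$ is affine, then $fp_1\colon D(Z)\to W$ is a regular epimorphism.*

*Proof.* The inclusion $fE(Z)\le E(W)$ holds by naturality. We may factor $f$ as the normal epimorphism $Z\to Z/\ker f$ followed by a regular epimorphism with kernel $0$. The middle object is commutative by (2.4.2), so it suffices to treat these two kinds of map separately.

As a sum of coequalizers, $f+f$ is a regular epimorphism. Given $d\in D(W)$, choose $s\in Z+Z$ with $(f+f)s=d$. We must show $p_1d\in fE(Z)$.

If $\ker f=0$, then $f\nabla s=0$ gives $s\in D(Z)$, and we are done.

If $f$ is a normal epimorphism, then $fE(Z)$ is normal in $W$. Let $e\colon W\to W'$ be its cokernel, and put $h=ef$. The object $W'$ is commutative, and $\ker\nabla\le\ker\langle h,0\rangle$. So (2.6) applies with $\nabla\colon Z+Z\to Z$ in the role of $q$, and $\langle h,0\rangle\colon Z+Z\to W'$ in the role of $f$. Consider
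$$t=(\iota_1+\iota_1)s,\qquad t'=(\iota_2+\iota_2)s\qquad\text{in }(Z+Z)+(Z+Z).$$
We find $ct=(p_1s,p_2s,e\nabla d)=(p_1s,p_2s,0)=ct'$. The conclusion of (2.6) reads $\langle h,0\rangle s=0$. This says $ep_1d=0$, as required. ∎

**Notes.** The map $D(Z)\to Z$ is the tool by which Bourn and Z. Janelidze study subtractivity [5]; see also [22, §3.4]. The use of $Z\diamond Z$ is taken from the Higgins commutator [20]. In a variety, choosing $Z$ free in (2.7) shows that each element of an edge has the form $d(\bar a,0)$, for a term $d$ satisfying the identity $d(\bar x,\bar x)=0$.

## 3. The Subtraction Theorem

Because differences lift, we can impose Mac Lane's rule on the whole category without losing any edge. We do this in (3.2), and then derive a transfer principle and Desargues' law.

**3.1 Definition** (Subtractive model – R). A *model* of $\mathcal X$ is a functor $F\colon\mathcal X\to\mathrm{Set}$ preserving finite limits and regular epimorphisms. Its values are canonically pointed. It is *subtractive* if it obeys the following rule, in which we write $f$ for $Ff$.

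> **(S)** Let $f\colon X\to Y$ and $g\colon X\to Y'$ be morphisms, and let $x,y\in FX$ satisfy $fx=fy$ and $gy=0$. Then some $w\in FX$ satisfies $fw=0$ and $gw=gx$.

The element $w$ stands for $x-y$. The rules (2.1) hold for the elements of any model.

**3.2 Theorem** (Subtraction Theorem – R). *There is a set $\mathcal F$ of subtractive models such that every nonzero edge $A$ has $FA\ne0$ for some $F\in\mathcal F$. If sums exist, the same holds for every nonzero affine object.*

*Proof.* By (2.2) and (2.5), it suffices to prove the last sentence.

Call $U\to X$ a *cover* if, for every morphism $Z\to X$ and every regular epimorphism $Z\to A$ with $A$ affine, the composite
$$U\times_XZ\longrightarrow Z\longrightarrow A$$
is a regular epimorphism. Regular epimorphisms are covers. Pullbacks of covers are covers by definition, and applying the definition twice shows that covers compose. Hence the covers form a pretopology whose covering families are singletons.

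Deligne's theorem [19, IX.11] says that the sheaves on a small finitely complete category, for a pretopology with finite covering families, have a conservative set of points. We thus obtain a set $\mathcal F$ of functors which preserve finite limits and send covers to surjections. Moreover, if all of them invert a monomorphism $m$, then some cover factors through $m$.

Each $F\in\mathcal F$ is a model. If $A$ is affine and $FA=0$ for all $F$, then some cover of $A$ factors through $0$. A cover of an affine object is a regular epimorphism, so $A=0$.

It remains to verify (S). Given $f$ and $g$, form the finite limits
$$P=\{(x,y)\mid fx=fy,\ gy=0\},\qquad P'=\{(x,y,w)\mid(x,y)\in P,\ fw=0,\ gw=gx\}.$$
We show that the projection $P'\to P$ is a cover. For a morphism $(x,y)\colon Z\to P$ we have
$$f\langle x,y\rangle=fx\nabla,\qquad g\langle x,y\rangle=gxp_1 .$$
So $(xp_1,yp_1,\langle x,y\rangle)$ restricts to a morphism $D(Z)\to P'$. Therefore $p_1\colon D(Z)\to Z$ factors through $P'\times_PZ$, and (2.7) completes the proof. ∎

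We fix such a set $\mathcal F$. Recall that a pointed finitely complete category is *subtractive* if every reflexive relation on an object $X$ which contains $X\times0$ also contains $0\times X$ [15].

**3.3 Corollary** (Subtractive up to a distributive part – R). *There are a regular subtractive category $\mathcal S$ and a functor $Q\colon\mathcal X\to\mathcal S$ which preserves finite limits and regular epimorphisms, and annihilates no nonzero edge. If $QX=0$, then $\mathrm{NSub}(X)$ is distributive.*

*Proof.* Let $\mathcal S$ have the objects of $\mathcal X$. A morphism $X\to Y$ is a family of functions $(FX\to FY)_{F\in\mathcal F}$ whose graphs are the sets $FR$, for a single relation $R\le X\times Y$. Put $Qf=(Ff)_F$.

Such families are closed under composition and pairing. Their equalizers and images are given by subobjects in $\mathcal X$. If the family given by $R$ is surjective, and the one given by $R'$ is constant on its fibres, then the induced family is given by $R'\circ R^{\mathrm{op}}$. So $\mathcal S$ has finite limits computed in $\mathrm{Set}^{\mathcal F}$, and its regular epimorphisms are the surjective families. Hence $\mathcal S$ is pointed and regular, and $Q$ has the stated preservation properties.

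Every relation in $\mathcal S$ is isomorphic to some $QR$. Applying (S) to the projections of $R$ and the elements $(x,x)$ and $(x,0)$ shows that $\mathcal S$ is subtractive.

The claim on edges is (3.2). If $QX=0$, then $Q$ annihilates every $L/K$ with $K\le L$ in $\mathrm{NSub}(X)$. So $\theta_X$ is trivial, and (1.4) applies. ∎

**3.4 Corollary** (Transfer of diagram lemmas – R). *Let $\mathcal E$ be p-exact, and let $U\colon\mathcal E\to\mathcal X$ be exact and reflect zero objects. Then there is a functor from $\mathcal E$ to a regular subtractive category which preserves kernels, sends epimorphisms to regular epimorphisms, and reflects zero objects.*

*Proof.* Take $(QU,H)\colon\mathcal E\to\mathcal S\times\mathrm{Ab}$, with $H$ as in (1.5). The preservation properties are clear. If $HX=0$, then $X$ is filtered by edges $A$. If also $QUX=0$, then $QUA=0$ for each of them. As $UA$ is an edge, $UA=0$ and so $A=0$. ∎

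Such a functor preserves and reflects the condition "image equals kernel". So a lemma about this condition which holds in all regular subtractive categories holds in $\mathcal E$.

**3.5 Corollary** (Testing inclusions – R). *Let $K,L\in\mathrm{NSub}(X)$. If $K\le L$ modulo $\theta_X$, and $FK\subseteq FL$ for all $F\in\mathcal F$, then $K\le L$.*

*Proof.* By (1.4), there is a chain from $K\wedge L$ to $K$ whose quotients are edges. Every $F$ is constant on this chain, hence annihilates its quotients. By (3.2), they are zero. ∎

**3.6 Theorem** (Desargues' law – R). *Let $n\ge3$, and let $a_i,b_i\in\mathrm{NSub}(X)$ for $i\in\mathbb Z/n$. Put*
$$c_i=(a_i\vee a_{i+1})\wedge(b_i\vee b_{i+1}),\qquad c=c_0\wedge(c_1\vee\dots\vee c_{n-1}).$$
*Then*
$$\bigwedge_i(a_i\vee b_i)\ \le\ \bigl(a_0\wedge(a_1\vee c)\bigr)\vee\bigl(b_0\wedge(b_1\vee c)\bigr).$$
*For $n=3$, this says that $\mathrm{NSub}(X)$ is Arguesian.*

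*Proof.* Write $\ell$ for the left side and $a'\vee b'$ for the right side. We first prove $\ell\le a'\vee b_0$, using (3.5).

Modulo $\theta_X$, it suffices to check this in the lattice $\{0,1\}$. Assume $\ell=1$ and $b_0=0$, so that $a_0=1$. We may also assume $a_1=0$. Then $b_1=1$, and so $c_0=1$. For the last $i\in\{1,\dots,n-1\}$ with $b_i=1$ we have $a_{i+1}=1$, so $c_i=1$. Hence $c=1$ and $a'=1$.

Now let $F\in\mathcal F$ and $x\in F\ell$. Choose $y_i\in Fa_i$ with $y_i\sim_{b_i}x$. Then $y_i$ and $y_{i+1}$ lie in $a_i\vee a_{i+1}$ and are congruent modulo $b_i\vee b_{i+1}$. By (2.1.2), $y_i\sim_{c_i}y_{i+1}$. Going around the cycle in both directions, we see that $y_0$ and $y_1$ have the same image under
$$f\colon X\to X/c_0\times X/(c_1\vee\dots\vee c_{n-1}).$$
Apply (S) to $f$ and $g\colon X\to X/a_1$. It gives $w\in Fc$ with $w\sim_{a_1}y_0$. So $y_0\in Fa'$, and $x\in F(a'\vee b_0)$.

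By symmetry $\ell\le a_0\vee b'$ as well. Modularity now gives
$$\ell\le(a'\vee b_0)\wedge(a_0\vee b')=a'\vee b'\vee(a_0\wedge b_0).$$
The last term is redundant, because $a_0\wedge b_0\le c_0\wedge c_{n-1}\le c$ implies $a_0\wedge b_0\le a'$. ∎

**Notes.** *On the identities.* The cases $n>3$ are higher Arguesian identities of the kind introduced by Haiman [12]. For congruence modular varieties these are proved in [8]. The Arguesian law is self-dual [17], so it also holds when $\mathcal X^{\mathrm{op}}$ is regular and di-exact.

*On minimal conditions.* Regularity cannot be omitted from (3.6), because non-Desarguesian projective planes occur in the p-exact category of modular lattices and modular connections [10]. Nor can di-exactness be weakened to homological self-duality. Commutative monoids have that property [22, §2.5], and every finite lattice is a lattice of normal submonoids [1].

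## 4. Abelian Groups from Commutative Objects

Rule (S) does not determine $w$ uniquely. On commutative objects, however, cancellation turns it into a group structure. We prove this, and then characterize the distributive case.

**4.1 Theorem** (Commutative objects become abelian groups – R+). *Let $F$ be a subtractive model. For commutative $W$, the set $FW$ carries an abelian group structure whose zero is the base point. Morphisms between commutative objects induce homomorphisms.*

*Proof.* *Step 1: for any $Z$, every $z\in FZ$ equals $p_1d$ for some $d\in FD(Z)$.* Apply (S) to the maps $\nabla$, $p_1$ and the elements $\iota_1z$, $\iota_2z$.

*Step 2: for $q$ and $f$ as in (2.6), and $z,z'\in FZ$, the equation $qz=qz'$ implies $fz=fz'$.* Let $r,r'\colon N\to Z$ be the kernel pair of $q$. By Step 1, $(z,z')=p_1d$ with $d\in FD(N)$. Put $t=(r+r)d$ and $t'=(r'+r')d$. The first two coordinates of $ct$ and $ct'$ agree because $qr=qr'$, and the third coordinates are zero. Lemma 2.6 is an inclusion of kernel pairs, so $F$ preserves it. It gives $fz=fz'$.

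Taking $q=(p_1,p_2)$ and $f=\nabla$, we conclude:
$$\text{for }t\in F(W+W),\text{ the element }\nabla t\text{ depends only on }(p_1t,p_2t).\tag{$*$}$$

*Step 3: for any $X$, the map $(p_1,p_2)\colon F(X+W)\to FX\times FW$ is surjective.* Let $x\in FX$ and $y\in FW$, and write $y=p_1d$ with $d\in FD(W)$. Form the pullback
$$P=\{(s,t)\in(X+W)\times(W+W)\mid p_2s=p_2t\}.$$
Apply (S) to the maps $(s,t)\mapsto p_1t$ and $(s,t)\mapsto(p_1s,\nabla t)$, and to the elements $(\iota_1x,\iota_1y)$ and $(\iota_2p_2d,d)$ of $FP$. We obtain $(s,t)\in FP$ with $p_1t=0$, $p_1s=x$ and $\nabla t=y$. Comparing $t$ with $\iota_2p_2t$ by means of $(*)$ gives $y=p_2t=p_2s$.

*Step 4: the group.* By $(*)$ and Step 3, the formula $p_1t+p_2t=\nabla t$ defines an operation on $FW$, natural in $W$. The inclusions $\iota_1,\iota_2$ show that $0$ is neutral. The symmetry of $W+W$ gives commutativity, and Step 1 gives inverses.

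For $f\colon X\to W$, $g\colon Y\to W$ and $t\in F(X+Y)$ we have $\langle f,g\rangle t=\langle f,0\rangle t+\langle0,g\rangle t$. By Step 3, used twice, any $x,y,z\in FW$ are the three coordinates of some $t\in F(W+W+W)$. Then
$$(x+y)+z=\langle1,1,1\rangle t=x+(y+z).\qquad∎$$

**4.2 Corollary** (Diamonds come from abelian groups – R). *If $V$ carries a diamond, then $\mathrm{NSub}(V)$ embeds in the subgroup lattice of an abelian group.*

*Proof.* By (2.2) we may assume that sums exist. For $t\in V\diamond V$ we have $\pi_1\nabla t=\pi_2\nabla t=0$, by (2.5) and (2.4.1). So $V$ is commutative. The map $K\mapsto\prod_FFK$ into the subgroups of $\prod_FFV$ preserves meets, and it preserves joins by (2.1.1). Since $N_1$ and $V/N_1$ are edges, $\theta_V$ collapses everything. So the map is injective by (3.5). ∎

**4.3 Corollary** (Projective spaces – R). *Let $\Bbbk$ be a field with more than two elements. Let $\mathcal P$ be the p-exact category of finite-dimensional $\Bbbk$-vector spaces and linear maps modulo nonzero scalars. Then every exact functor $U\colon\mathcal P\to\mathcal X$ is zero.*

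*Proof.* Again assume that sums exist. Every vector space is an edge. By (2.5) and (4.1), each $FU$ therefore defines an exact, hence additive, functor from vector spaces to $\mathrm{Ab}$. It sends every nonzero scalar to the identity. Writing $1=\lambda+(1-\lambda)$ with $\lambda\ne0,1$ shows that $FU=0$. Now apply (3.2). ∎

**4.4 Lemma** (Finding an edge – R+). *Let $W$ be commutative, with $FW\ne0$ for some subtractive model $F$. Then some normal subobject of $W$ has a nonzero edge as a normal quotient.*

*Proof.* Apply (D) to $K_1=\ker p_2$, $K_2=\ker p_1$ and $D=D(W)$ in $\mathrm{NSub}(W+W)$. Commutativity gives $B\le D$. The three pairwise joins are $W+W$, $p_1^{-1}E(W)$ and $p_2^{-1}E(W)$. By Step 1 of (4.1), $FT=F(W+W)$. This differs from $FD$, since $FW\ne0$. Hence $B\ne T$, and
$$A=(K_1\wedge T)/(K_1\wedge B)\cong((K_1\wedge T)\vee B)/B$$
is a nonzero edge.

The restriction of $p_1$ to $K_1\wedge T$ is a normal map with kernel $K_1\wedge K_2\le K_1\wedge B$. So $A$ is a normal quotient of its image, which is normal in $W$. ∎

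**4.5 Corollary** (Criterion for distributivity – R+). *All lattices of normal subobjects in $\mathcal X$ are distributive if and only if every affine object is zero.*

*Proof.* If all affine objects vanish, then so do all edges by (2.5), and (1.4) applies. Conversely, a nonzero affine object yields a nonzero edge by (3.2) and (4.4). Its diamond violates distributivity. ∎

**Notes.** Abelian objects in a category that is already subtractive are treated in [5].

## 5. The Self-Dual Embedding Theorem

We finally assume that $\mathcal X^{\mathrm{op}}$ is regular as well. Then $\mathcal X$ has finite colimits, and its regular monomorphisms are closed under composition and pushout. Section 2 now applies in both $\mathcal X$ and $\mathcal X^{\mathrm{op}}$. We use this to show that abelianization is exact in every subtractive model.

Let $[X,X]$ be the normal closure of $\nabla(X\diamond X)$ in $X$, and put $X^{\mathrm{ab}}=X/[X,X]$. Every morphism $X\to Y$ maps $[X,X]$ into $[Y,Y]$. A normal epimorphism maps it onto $[Y,Y]$, by (2.4.3) and (2.1.1). Hence $X^{\mathrm{ab}}$ is commutative and depends functorially on $X$.

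**5.1 Lemma** (Edges avoid commutators – RR). *Let $A$ be an edge. If a regular monomorphism $m\colon A\to Z$ factors through $[Z,Z]$, then $A=0$.*

*Proof.* Let $r$ be the cokernel of the diagonal $Z\to Z\times Z$, and put $\sigma=r\circ(1,0)$. Edges are self-dual, so the duals of (2.5) and (2.7) show that $\sigma m$ is a monomorphism.

On the other hand $r\circ(\nabla,p_1)=\sigma p_2$, as one checks on the summands of $Z+Z$. For $t\in Z\diamond Z$ this gives $\sigma\nabla t=0$. So $\sigma$ vanishes on $[Z,Z]$, and $\sigma m=0$. ∎

**5.2 Proposition** (Exactness of abelianization – RR). *The functor*
$$G\colon\mathcal X\to\mathrm{Ab},\qquad GX=\prod_{F\in\mathcal F}F(X^{\mathrm{ab}}),$$
*is exact and annihilates no nonzero edge.*

*Proof.* The functor is well defined by (4.1), and the last claim follows from (2.5) and (3.2).

Let $K\to X\to Y$ be short exact, and put $C=[X,X]$. Then $Y^{\mathrm{ab}}=X/(K\vee C)$. By (1.1),
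$$K/(K\wedge C)\longrightarrow X^{\mathrm{ab}}\longrightarrow Y^{\mathrm{ab}}$$
is a short exact sequence of commutative objects. Each $F$ sends it to a short exact sequence of abelian groups. The normal epimorphism $K^{\mathrm{ab}}\to K/(K\wedge C)$ has the commutative kernel $W=(K\wedge C)/[K,K]$. So it remains to prove $FW=0$.

Suppose otherwise. By (4.4), some normal subobject $J$ of $W$ maps onto a nonzero edge $A$. Let $P$ be the inverse image of $J$ in $K\wedge C$. Then $P\to A$ is an epimorphism. The inclusion $P\to K\wedge C\to X$ is a composite of normal monomorphisms, hence a regular monomorphism. In the pushout
$$\begin{array}{ccc}P&\longrightarrow&X\\ \downarrow&&\downarrow\\ A&\xrightarrow{\ m\ }&Z\end{array}$$
the map $m$ is therefore a regular monomorphism. As $P\le[X,X]$, the composite $P\to Z\to Z^{\mathrm{ab}}$ is zero. So $m$ factors through $[Z,Z]$, contradicting (5.1). ∎

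**5.3 Theorem** (Self-dual embedding theorem – RR). *The normal maps of $\mathcal X$ form a p-exact category $\mathcal N$ with the same short exact sequences as $\mathcal X$. There is an exact functor $\mathcal N\to\mathrm{Ab}$ which reflects zero objects, and hence exactness. In particular, every lattice $\mathrm{NSub}(X)$ embeds in the subgroup lattice of an abelian group.*

*Proof.* Let $p\colon X\to Y$ and $q\colon Y\to Z$ be normal epimorphisms. By regularity, $\ker(qp)\to\ker q$ is an epimorphism. So a map annihilating $\ker(qp)$ factors first through $p$ and then through $q$. Thus normal epimorphisms compose. Dually, normal monomorphisms compose. By di-exactness, normal maps compose.

If $kg$ is normal and $k$ is a monomorphism, then $g$ is normal, and dually [22, §1.8]. So kernels and cokernels in $\mathcal N$ are those of $\mathcal X$, and $\mathcal N$ is p-exact.

Take $H\colon\mathcal N\to\mathrm{Ab}$ from (1.5) and $G$ from (5.2). Their direct sum is exact. If $HX=0$, then $X$ is filtered by edges. If also $GX=0$, then $G$ annihilates these edges, so they vanish and $X=0$. ∎

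**5.4 Example** (Scope of the theorem). The hypotheses of (5.3) hold for abelian categories, pointed sets and Boolean rings. They are inherited by opposites, products and functor categories. They also hold for the category of pointed functions from a pointed set to a Boolean ring, where limits and colimits are componentwise. Neither this category nor its opposite is semiabelian.

**Notes.** Di-exact categories whose normal maps compose are studied in [6]. Theorem 5.3 is a counterpart, without protomodularity, of the fact that a category which is semiabelian and co-semiabelian is abelian [22, §7.5]. Regularity on one side does not suffice: Pálfy and Szabó [21] found an identity which holds in subgroup lattices of abelian groups but fails in a lattice of normal subgroups.

**Exercises** (ANK: answer not known)

**5.5.** Decide whether "regular subtractive" can be replaced by "semiabelian" in (3.4).

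**5.6.** The functor $G$ is defined on all morphisms, and $H$ only on normal ones. Decide whether the functor in (5.3) can be chosen so that it extends to all of $\mathcal X$.
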